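\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\girth}{girth}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{Colouring powers of graphs with girth up to twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the largest chromatic number of the $t$-th power of a graph with maximum degree at most $d$ and girth at least $g$. Alon and Mohar conjectured that its order drops from $d^t$ to $d^t/\log d$ after a critical girth. We show that the order is still $d^t$ at girth $6$ for $t\ge3$, at girth $8$ for $t\ge4$, at girth $10$ for $t\ge8$, and at girth $12$ for $t\ge10$. This raises the lower bound on the critical girth for every $t\ge3$. For $t\ge13$ and girth $12$ we come within a factor $O(t^2)$ of the trivial upper bound. We also answer a question of Kang and Pirot by determining exactly which odd cycles force a logarithmic saving when excluded.
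\end{abstract}

\section{Introduction}\label{sec:intro}

The {\em $t$-th power} $G^t$ of a graph $G$ is obtained by making two distinct vertices adjacent whenever their distance in $G$ is at most $t$. How large can $\chi(G^t)$ be if $G$ has small degree and no short cycles? As in~\cite{KP16}, write
\[
\chi^t_g(d):=\max\{\chi(G^t):\Delta(G)\le d,\ \girth(G)\ge g\}.
\]
We keep $t$ and $g$ fixed and let $d\to\infty$. Implied constants may depend on $t$, and $a\gtrsim b$ means $a\ge(1-o(1))b$.

Greedy colouring gives $\chi^t_g(d)\le d^t+1$, and Alon and Mohar~\cite{AM02} proved that $\chi^t_g(d)=\Omega(d^t/\log d)$ for every $g$. They conjectured that each $t$ has a {\em critical girth} $g_t$, with $\chi^t_{g_t}(d)=\Theta(d^t)$ and $\chi^t_{g_t+1}(d)=\Theta(d^t/\log d)$. Johansson's theorem~\cite{Joh96} gives $g_1=3$, and $g_2=6$ by~\cite{AM02}. The conjecture is open for all $t\ge3$.

The closest work to ours is that of Kang and Pirot~\cite{KP16}. They proved that $\chi^t_{2t+3}(d)=\Theta(d^t/\log d)$. They also proved that $\chi^t_g(d)\gtrsim d^t/2^t$ with $g=4$ for $t=3$, with $g=6$ for $t\ge4$, and with $g=8$ for $t=9$ and $t\ge11$; in some cases they gained a further factor of at most $5$. Their circular construction stops at girth $8$, because steps in different coordinates commute. For $t=3$ and $t=5$, the polarity graphs of generalised quadrangles and hexagons~\cite{Del85,LUW99} reach girth $5$ and $7$. Recently Cames van Batenburg and Korsky~\cite{CK26} showed that the Moore bound is asymptotically attained, so that $\chi^t_3(d)\sim d^t$, but their graphs have many short cycles.

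Our main result improves the known girth for every $t\ge3$; see Table~\ref{tab:summary}.

\begin{theorem}\label{thm:main}
We have $\chi^t_g(d)=\Theta(d^t)$ in each of the following cases:
\begin{enumerate}
\item $g=6$ and $t\ge3$;
\item $g=8$ and $t\ge4$;
\item $g=10$ and $t\ge8$;
\item $g=12$ and $t\ge10$.
\end{enumerate}
\end{theorem}

We do not track the constants in Theorem~\ref{thm:main}. For larger $t$, however, we can raise the girth and at the same time replace the exponential loss $2^t$ by a polynomial one.

\begin{theorem}\label{thm:clique}
For $t\ge13$ there are graphs $G$ of maximum degree at most $d$ and girth at least $12$ whose powers have clique number
\[
\omega(G^t)\gtrsim\max\left\{\frac{7}{2^t},\ \frac1{450\,t^2}\right\}d^t.
\]
\end{theorem}

In a later paper, Kang and Pirot~\cite{KP18} excluded a single cycle $C_\ell$. They showed that the largest value of $\chi(G^t)$ is $\Theta(d^t/\log d)$ if $\ell\ge2t+2$ is even, or if $t$ and $\ell\ge3t$ are both odd. They showed that it is $\Theta(d^t)$ if $t$ is even and $\ell$ is odd, or if $\ell<t$ is odd. They asked whether the value $3t$ is optimal. It is.

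\begin{theorem}\label{thm:odd}
For odd $t\ge3$ there are graphs $G$ of maximum degree at most $d$, with no odd cycle shorter than $3t$, such that $\chi(G^t)=\Omega(d^t)$. Hence, for every $t\ge1$ and odd $\ell\ge3$, the largest value of $\chi(G^t)$ over $C_\ell$-free graphs of maximum degree at most $d$ is $\Theta(d^t/\log d)$ if $t$ is odd and $\ell\ge3t$, and is $\Theta(d^t)$ otherwise.
\end{theorem}

Two ideas drive the proofs. First, we do not need a clique in $G^t$: a set missing a polynomially small proportion of its pairs is enough (Section~\ref{sec:clusters}). This lets us omit the pairs that would close short cycles. Second, copies of a generalised polygon can be joined at random in a way that keeps all the required distances and destroys the commutation (Section~\ref{sec:circular}).

We do not settle the conjecture of Alon and Mohar, and we do not show that $g_t\to\infty$, as was asked in~\cite{KP16}. Section~\ref{sec:conclusion} describes what stands in the way.

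\begin{table}[ht]
\centering
\begin{tabular}{|r|ccccccccc|}
\hline
$t$ & 3&4&5&6&7&8&9&10&$\ge11$\\
\hline
$g_t\ge$, by~\cite{KP16} &4&6&6&6&6&6&8&6&8\\
$g_t\ge$, by polarity graphs &5&&7&&&&&&\\
$g_t\ge$, by Theorem~\ref{thm:main} &\bf6&\bf8&\bf8&\bf8&\bf8&\bf10&\bf10&\bf12&\bf12\\
\hline
$g_t\le$, by~\cite{KP16} &8&10&12&14&16&18&20&22&$2t+2$\\
\hline
\end{tabular}
\caption{Old and new bounds on $g_t$, assuming it exists.\label{tab:summary}}
\end{table}

\section{A lower bound from near-cliques}\label{sec:clusters}

In Sections~\ref{sec:clusters}--\ref{sec:circular}, $q$ tends to infinity through the powers of $4$. A {\em $t$-cluster} is a graph $H=H(q)$ of maximum degree $O(q)$, together with a set $Q$ of $\Theta(q^t)$ vertices, such that only $O(q^{-1/2}|Q|^2)$ pairs from $Q$ are at distance more than $t$ in $H$.

The graph $H^t[Q]$ may have small chromatic number; for instance, it may be $q$-partite. We repair this by gluing copies of $H$ along a hypergraph of large girth. Such gluing is classical, cf.~\cite{NR79}. The point here is that a bounded number of copies at each vertex suffices.

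\begin{lemma}\label{lem:glue}
Let $(H,Q)$ be a $t$-cluster and fix $L\ge3$. For all large $d$ there is a graph $G$ with $\Delta(G)\le d$ and $\chi(G^t)=\Omega(d^t)$ in which every cycle of length at most $L$ lies in a copy of $H$.
\end{lemma}

\begin{proof}
Put $k=4t+1$ and choose $q=\Theta(d)$ with $k\Delta(H)\le d$. After discarding at most half of $Q$, we may assume that each vertex of $Q$ is at distance more than $t$ from at most $pN$ others, where $N=|Q|$ and $p=O(q^{-1/2})$. For large $q$ we then have $2N(8p)^{k/2}\le1/2$.

Let $n$ be a very large multiple of $N$. For each $i\in[k]$, let $H_i$ be a disjoint union of $n/N$ copies of $H$, and let $\pi_i$ be a uniformly random bijection from $[n]$ to the union of the copies of $Q$ in $H_i$. These bijections are independent. Call $I\subseteq[n]$ {\em scattered} if, for every $i$, the set $\pi_i(I)$ is independent in $H_i^t$.

Fix $i$ and a set $I$ of size $\alpha=2n/N$, and reveal $\pi_i$ on $I$ one element at a time. The first element to land in a copy of $H$ is its {\em leader}; there are at most $\alpha/2$ leaders. If $I$ is scattered, every other element lands at distance more than $t$ from the leader of its copy. Given the past, an element does so with probability at most $(n/N)pN/(n-\alpha)\le2p$. Thus $\pi_i(I)$ is independent with probability at most $2^\alpha(2p)^{\alpha/2}=(8p)^{\alpha/2}$. The probability that some set of size $\alpha$ is scattered is therefore at most
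\[
\binom n\alpha(8p)^{k\alpha/2}\le\bigl(2N(8p)^{k/2}\bigr)^\alpha\le2^{-\alpha}.
\]

Form a bipartite graph $B$ between $[n]$ and the $kn/N$ copies of $H$, joining $x$ to the copies that contain $\pi_1(x),\dots,\pi_k(x)$. For $j\le L$, the expected number of $2j$-cycles in $B$ is at most $n^j(kn/N)^j(2N/n)^{2j}=(4kN)^j$, which does not depend on $n$. So we may fix the bijections such that no set of size $\alpha$ is scattered, and some set $S$ of at least $n/2$ elements of $[n]$ meets no cycle of $B$ of length at most $2L$.

Let $G$ be obtained from $H_1\cup\dots\cup H_k$ by identifying $\pi_1(x),\dots,\pi_k(x)$ for each $x\in S$. Then $\Delta(G)\le d$. Suppose that a cycle of length at most $L$, or a pair of parallel edges, does not lie in one copy of $H$. The vertices at which it changes copy are distinct elements of $S$. They give a closed trail of length at most $2L$ in $B$, contrary to the choice of $S$. Finally, every independent set of $G^t[S]$ is scattered, so $\chi(G^t)\ge|S|/\alpha\ge N/4$.
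\end{proof}

\section{Direct constructions}\label{sec:direct}

We begin with the cluster behind Theorem~\ref{thm:odd}. Its inner layers are those of the Hamming-type construction in~\cite{KP16}.

\begin{proposition}\label{prop:odd}
For odd $t\ge3$ there is a $t$-cluster with no odd cycle shorter than $3t$.
\end{proposition}

\begin{proof}
Let $Q$ be the disjoint union of copies $Q_1,\dots,Q_q$ of $[q]^{t-1}$. For each pair $c<c'$, take new copies $W_0,\dots,W_{t-2}$ of $[q]^{t-2}$. Join a tuple in $W_{i-1}$ to a tuple in $W_i$ if they agree outside coordinate $i$. Join each tuple in $Q_c$ to the tuple in $W_0$ obtained by dropping its last coordinate, and join $Q_{c'}$ to $W_{t-2}$ in the same way.

The maximum degree is at most $2q$, and vertices in different classes $Q_c$ are within distance $t$. The graph has a homomorphism to the graph obtained from $K_q$ by replacing every edge by a path of length $t$. The latter has no odd closed walk shorter than $3t$.
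\end{proof}

For $t\in\{3,4,5\}$ we obtain large girth from affine geometry.

\begin{proposition}\label{prop:three}
There is a $3$-cluster of girth at least $6$.
\end{proposition}

\begin{proof}
Let $r=\sqrt q$, let $F=\F_{r^3}=\F_r(\theta)$, and let $K=\F_r+\F_r\theta$, so that $|K|=q$ and $F=K\oplus\F_r\theta^2$. The {\em line} in $K\times F$ with slope $\mu\in F$ and intercept $\beta\in F$ is $\{(k,\mu k+\beta):k\in K\}$. Two distinct lines share at most one point, and share none if their slopes are equal.

For each $c\in\F_r\setminus\{0\}$ take two copies $Q_c$ and $Y_c$ of $K\times F$. Join $(k,b)\in Q_c$ to $(j,z)\in Y_c$ if $b+z=jk$, and call these edges {\em rungs}. For each ordered pair of distinct indices $c,c'$, take a copy $X_{c,c'}$ of $\F_r\times\F_r\times K$. Join $(a,a',\beta)\in X_{c,c'}$ to all points of
\begin{itemize}
\item the line in $Q_c$ with slope $c'\theta^2+a$ and intercept $\beta+a'\theta^2$, and
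\item the line in $Y_{c'}$ with slope $c\theta^2+a'$ and intercept $\beta+a\theta^2$.
\end{itemize}
The maximum degree is at most $2q$, and $Q=\bigcup Q_c$ has $(r-1)r^5=\Theta(q^3)$ vertices. Rungs use slopes in $K$, and the other edges use slopes outside $K$. Hence the vertices with neighbours in a given set $Q_c$ or $Y_c$ have pairwise distinct lines as their neighbourhoods there.

Fix $u=(k,b)\in Q_c$ and $c'\ne c$. Write $b-c'\theta^2k=\beta_0+a'\theta^2$ with $\beta_0\in K$ and $a'\in\F_r$, and put $\eta=\theta^2-k\ne0$. The neighbours of $u$ in $X_{c,c'}$ are the triples $(a,a',\beta_0-ak)$ with $a\in\F_r$. Their lines in $Y_{c'}$ have the common slope $c\theta^2+a'$ and intercepts $\beta_0+a\eta$, so they are pairwise disjoint. A vertex $(k',b')\in Q_{c'}$ has a neighbour on one of them if
\[
\mu j+a\eta=-b'-\beta_0,\qquad\text{where }\mu=c\theta^2+a'-k'\ne0,
\]
has a solution $(j,a)\in K\times\F_r$. This holds whenever $\eta\notin\mu K$. The elements $\eta/j$ with $j\in K\setminus\{0\}$ lie in $r+1$ one-dimensional $\F_r$-subspaces, each of which has at most one element with $\theta^2$-coefficient $c$. So at most $r+1$ of the $r^2$ values of $k'$ fail, and we have a $3$-cluster.

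Consider a cycle of length at most $5$. It has at most two vertices in the sets $X_{c,c'}$. Call such a vertex a {\em crossing} if the cycle passes through it between $Q_c$ and $Y_{c'}$. Only crossings change the index, and they always do, so there are zero or two of them. Rungs and crossings are the only moves between $\bigcup Q_c$ and $\bigcup Y_c$. Hence the number of rungs is even, and the cycle has length $4$. If it has no crossing, two of its opposite vertices lie in one set $Q_c$ or $Y_c$ and on two distinct lines. If it has two crossings, then two neighbours of some $u\in Q_c$ in $X_{c,c'}$ have a common neighbour in $Y_{c'}$. Both are impossible.
\end{proof}

The next two constructions use the vectors $w_a=(1,a,a^2,a^3)\in\F_q^4$, as in Wenger's graphs~\cite{Wen91}. Any four of these vectors are linearly independent.

\begin{proposition}\label{prop:four}
There is a $4$-cluster of girth at least $8$.
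\end{proposition}

\begin{proof}
Split $\F_q$ into halves $E$ and $E'$. The vertices are the points of $\F_q^4$, the affine lines with direction $w_a$, and the affine planes with direction $\langle w_a,w_b\rangle$, where $a\in E$ and $b\in E'$. Join each line to the points on it and to the planes containing it. The maximum degree is at most $2q$. Let $Q$ be the set of $q^4/4$ planes. Two planes with different $a$ and different $b$ share a point, so they are within distance $4$. This gives a $4$-cluster.

The graph is bipartite. A cycle of length $4$ or $6$ has two or three lines, and consecutive lines are connected through a point or a plane. Lines connected through a plane are parallel, and lines connected through a point are not. So there cannot be exactly one point on the cycle. If all connections are points, we get a linear dependence among at most three distinct $w_a$. If all are planes, they have a common $a$ and distinct $b$, and we get a dependence among $w_a$ and at most three $w_b$. Otherwise there are two points and one plane, with direction $\langle w_a,w_b\rangle$ say. The line through the two points then lies in that plane and has direction $w_{a'}$ with $a'\in E\setminus\{a\}$, which is again a dependence.
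\end{proof}

We now recall some standard facts~\cite{VM98}. For every prime power $q$, let $\cQ_q$ and $\cH_q$ be the incidence graphs of the symplectic quadrangle and the split Cayley hexagon of order $q$. Put $\tau=3$ for the first and $\tau=5$ for the second. Each is $(q+1)$-regular of girth $2\tau+2$, has $1+q+\dots+q^\tau$ points and equally many lines, and has every point within distance $\tau$ of every line. The automorphism group of the hexagon is transitive on lines. The points of the quadrangle are the points of $PG(3,q)$, its lines are projective lines, and it is self-dual when $q$ is even.

\begin{proposition}\label{prop:five}
There is a $5$-cluster of girth at least $8$.
\end{proposition}

\begin{proof}
Let $Q$ be the disjoint union of copies $Q_c$ of $\F_q^4$, for $c\in\F_q$. For $c'\ne c$, let $T_{c,c'}$ be the set of affine lines in $Q_c$ with direction $w_{c'}$, and join each of these lines to its points. We regard $T_{c,c'}$ as the affine $3$-space $\F_q^4/\langle w_{c'}\rangle$. Call a point at infinity of this space {\em bad} if it is the direction of some $w_a$ with $a\ne c'$.

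For each unordered pair $\{c,c'\}$, place a copy of $\cQ_q$ between the projective completions of $T_{c,c'}$ and $T_{c',c}$. By self-duality we can do so in such a way that every neighbourhood, on either side, is a projective line. Remove all points at infinity, and all quadrangle edges at the neighbours of bad points. Two vertices of $T_{c,c'}$ that still have a common neighbour in $T_{c',c}$ do not differ by a multiple of any $w_a$.

The removal concerns $O(q^2)$ vertices of each quadrangle, and so destroys $O(q^5)$ of its paths of length at most $3$. Thus all but an $O(1/q)$ proportion of the pairs in $Q_c\times Q_{c'}$ are within distance $5$. The maximum degree is at most $2q+1$, so we have a $5$-cluster.

The graph has a homomorphism to $K_q$ with every edge replaced by a path of length $3$. Hence a cycle $C$ of length at most $7$ has length $4$ or $6$. It must meet $Q$, since $\cQ_q$ has girth $8$. If it met two classes $Q_c$ and $Q_{c'}$, some vertex of $Q_c$ would have two neighbours in $T_{c,c'}$. So it meets just one class $Q_c$.

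The cycle $C$ contains quadrangle edges, as any three $w_a$ are independent. These edges form maximal subpaths, each with both ends in a single set $T_{c,c'}$. These subpaths, and the subpaths between them, have length at least $2$, so there is only one of each. The ends are distinct parallel lines of $Q_c$, so the subpath through $Q_c$ has length $4$ and the other has length $2$. But then the ends have a common neighbour in $T_{c',c}$ and differ by a multiple of some $w_a$, a contradiction.
\end{proof}

\section{Random circular constructions}\label{sec:circular}

The following notion is modelled on the good conduits of~\cite{KP16}, but tolerates a few short cycles. For even $\sigma$, a {\em $\sigma$-conduit} is a bipartite graph with $O(q^\sigma)$ vertices, maximum degree $O(q)$, and $O(q^\sigma)$ cycles of length at most $\sigma$. It comes with disjoint sets $A$ and $B$ in the same part, with $|A|=|B|=\Omega(q^\sigma)$, such that every vertex of $A$ is within distance $\sigma$ of every vertex of $B$.

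Call a random bijection $\pi:X\to Y$ {\em spread} if, for each fixed $j$, any $j$ distinct statements of the form $\pi(x)=y$ hold together with probability $O(|X|^{-j})$. A uniformly random bijection is spread.

We need one other example. Let $X$ and $Y$ be partitioned into $m$-sets $R_1,\dots,R_m$ and $C_1,\dots,C_m$, respectively. Choose independent uniformly random bijections $\rho_i:[m]\to R_i$ and $\gamma_j:[m]\to C_j$. The {\em random crossbar} is the bijection
\[
\rho_i(j)\longmapsto\gamma_j(i)\qquad(i,j\in[m]).
\]
It always matches exactly one element of each $R_i$ to an element of each $C_j$. It is also spread. Indeed, any $h$ distinct and compatible statements concern distinct pairs $(i,j)$, so they prescribe $2h$ values of the underlying bijections. This has probability at most $(m-h)^{-2h}=O(|X|^{-h})$.

\begin{lemma}\label{lem:count}
Let $H_0$ have $O(q^t)$ vertices and maximum degree $O(q)$. Let $\pi_0,\pi_1,\dots$ be independent spread bijections, each between two disjoint sets of vertices. Suppose that the domain of $\pi_0$ has size $n=\Omega(q^t)$ and the other domains have size $m$. Suppose also that each vertex is involved in $O(q)$ of the bijections, and that no pair of vertices can be matched by two of $\pi_1,\pi_2,\dots$.

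Form a multigraph $H$ by adding an edge $x\pi_i(x)$, called a {\em link}, for all $i\ge1$ and all $x$, and then identifying each $x$ with $\pi_0(x)$. For fixed $\ell\ge1$, the expected number of $\ell$-cycles of $H$ that contain a link is $O(q^{t+\ell-1}/m)$. The expected number of other $\ell$-cycles that are not cycles of $H_0$ is $O(q^\ell)$.
\end{lemma}

\begin{proof}
Undo the identification and regard each pair $x\pi_0(x)$ as an extra edge, called a {\em seam}. An $\ell$-cycle of $H$ becomes a cycle with $\ell$ edges that are links or edges of $H_0$, and at most $\ell$ seams. The probability that a given such cycle is present is at most a constant times a product with a factor $1/m$ for each link and $1/n$ for each seam.

There are $O(1)$ ways to order the three kinds of edge, so fix one. Designate a closing edge: a link if there is one, and otherwise a seam. Choose the vertices in order round the cycle, with the closing edge last, and weight the choices by the factors above. The first vertex has $O(q^t)$ choices. After that, an edge of $H_0$ contributes $O(q)$, a link contributes $O(qm)/m=O(q)$, and a seam contributes $O(1)$. The closing edge offers no choice and contributes only its factor. The totals are $O(q^t q^{\ell-1}/m)$ and $O(q^tq^\ell/n)$.
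\end{proof}

We close a conduit into a circle by means of random lifts, cf.~\cite{AL02}.

\begin{proposition}\label{prop:close}
If there is a $\sigma$-conduit, then for every $t\ge\sigma$ there is a $t$-cluster of girth at least $\sigma+2$.
\end{proposition}

\begin{proof}
Let $m=|A|=|B|$ and $r=t-\sigma$. For each $w\in[q]^r$ take a copy of the conduit, with distinguished sets $A_w$ and $B_w$. Put $U_{0,w}=B_w$ and take new $m$-sets $U_{1,w},\dots,U_{r,w}$. Whenever $w$ and $w'$ agree outside coordinate $i$, add a uniformly random perfect matching between $U_{i-1,w}$ and $U_{i,w'}$. Finally, identify $\bigcup_wU_{r,w}$ with $Q=\bigcup_wA_w$ by a uniformly random bijection. All these choices are independent.

Let $u\in A_w$ and $v\in Q$. From $v$ we can go back through the matchings, correcting one coordinate at a time, and reach $B_w$ in $r$ steps. From there $u$ is at most $\sigma$ steps away. So any two vertices of $Q$ are within distance $t$.

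We claim that the expected number of cycles of length $\ell\le\sigma+1$, loops and $2$-cycles included, is $O(q^t)$. The copies of the conduit contain $O(q^{r+\sigma})$ of them. By Lemma~\ref{lem:count}, the others number $O(q^{t+\ell-1-\sigma}+q^\ell)$ in expectation. This proves the claim unless $t=\sigma$ and $\ell=\sigma+1$. In that case the multigraph is bipartite and has no such cycle.

Fix an outcome with $O(q^t)$ cycles of length at most $\sigma+1$, and delete an edge from each. An edge lies on $O(q^{t-1})$ paths of length at most $t$. Hence only $O(q^{2t-1})$ pairs from $Q$ end up at distance more than $t$.
\end{proof}

\begin{proposition}\label{prop:product}
There are a $6$-conduit and a $10$-conduit.
\end{proposition}

\begin{proof}
Take $\cQ_q$ with $\tau=3$, or $\cH_q$ with $\tau=5$, and let $m$ be its number of lines. Take $2m$ disjoint copies, and call $m$ of them {\em rows} and the others {\em columns}. Identify the lines of the rows with the lines of the columns by a random crossbar, so that each row shares exactly one line with each column. Let $A$ be the set of points of the rows and $B$ the set of points of the columns.

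The graph is simple and bipartite, and $|A|=|B|=m^2=\Theta(q^{2\tau})$. A point of a row and a point of a column are each within distance $\tau$ of the shared line. No row or column contains a cycle of length at most $2\tau$. So Lemma~\ref{lem:count}, with $t=2\tau$ and no links, bounds the expected number of such cycles by $O(q^{2\tau})$. Some outcome is therefore a $2\tau$-conduit.
\end{proof}

To get an $8$-conduit we combine hexagons with a quadrangle, whose own $8$-cycles must now be broken as well.

\begin{proposition}\label{prop:eight}
There is an $8$-conduit.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of lines of $\cH_q$, and let $m=|\Lambda|>q^5$. Let $\Gamma$ be the $q(q+1)$-regular graph on $\Lambda$ in which lines are adjacent if they share a point. Sauer and Spencer~\cite{SS78} proved that two $m$-vertex graphs with maximum degrees $\Delta_1$ and $\Delta_2$ can be placed edge-disjointly on the same $m$ vertices if $2\Delta_1\Delta_2<m$. Since $2(q/4)q^2(q+1)^2<m$, repeated application gives permutations $\phi_0,\dots,\phi_{q/4}$ of $\Lambda$ such that the graphs $\phi_i(\Gamma)$ are pairwise edge-disjoint.

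For each point $p$ of $\cQ_{q/4}$, take a copy of $\cH_q$ whose lines are written $(p,x)$ with $x\in\Lambda$. For each line $\lambda$ of $\cQ_{q/4}$, take new vertices $(\lambda,x)$ with $x\in\Lambda$, and number the points of $\lambda$ from $0$ to $q/4$. If $p$ is point $i$ of $\lambda$, choose an independent uniformly random automorphism $\psi$ of the hexagon. For every $x$, add a link from $(p,x)$ to $(\lambda,\phi_i(\psi(x)))$. Let $A$ consist of the points of all the hexagons, and $B$ of all the vertices $(\lambda,x)$.

The graph is bipartite, with $A\cup B$ as one part, and $|A|=|B|=\Theta(q^8)$. From any vertex of $B$, at most three links lead to a line of any prescribed hexagon. So the distance condition holds.

A cycle of length at most $8$ made only of links projects to an $8$-cycle of $\cQ_{q/4}$. There are $O(q^8)$ of the latter: after a path of length $4$ has been chosen, the next edge determines the rest. By transitivity on lines, each of the $m$ lifts of such a cycle closes with probability $1/m$. Hence the expected number of these cycles is $O(q^8)$.

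Any other cycle $C$ of length at most $8$ has both links and hexagon edges. Its links project to a closed walk of length less than $8$ in $\cQ_{q/4}$. This walk runs over a tree and uses each of its edges at least twice. At a leaf the walk turns back. The links over one edge form a matching, so $C$ must there follow a path of length at least $2$ inside a hexagon. Thus every leaf is a point, and the only possibility is a tree $p\lambda p'$, with four links and two hexagon paths of length $2$. The two vertices of $C$ over $\lambda$ are then adjacent in two different graphs $\phi_i(\Gamma)$, a contradiction.
\end{proof}

\section{Cliques in $G^t$ at girth twelve}\label{sec:cliques}

With a few spare steps we can avoid every short cycle, so that no deletion or gluing is needed. We use the local lemma for random bijections~\cite{LS07}, in the following consequence of~\cite[Theorem~1.1]{HS}. Take finitely many independent uniformly random bijections, and a family of bad events, each a conjunction of statements $\pi(x)=y$. Two events are {\em neighbours} if they contain statements about the same $\pi$ with the same $x$ or the same $y$. If the neighbours of each bad event, itself included, have total probability at most $1/4$, then some outcome avoids all bad events.

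\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $k=t-13$ and fix $0<\beta\le3/13$. In this proof $q$ is the largest prime with $q+1\le10d/13$, so $q\sim10d/13$. Let $m$ be the number of lines of $\cH_q$, and let $M=m^2=\Theta(d^{10})$. Put $s_1=\lfloor3d/13\rfloor$ and $s_2=s_3=\lfloor\beta d\rfloor$. By~\cite[Theorem~1.1]{CK26}, there is a graph $\Gamma$ of maximum degree at most $(1-2\beta)d$ and diameter at most $k$ with $(1+o(1))((1-2\beta)d)^k$ vertices. If $k=0$, let $\Gamma$ be a single vertex.

Let $W=V(\Gamma)\times[s_1]\times[s_2]\times[s_3]$. Write $w\sim_iw'$ if $w$ and $w'$ agree outside the coordinate in $[s_i]$. For each $w\in W$ take $2m$ disjoint copies of $\cH_q$, of which $m$ are rows and $m$ are columns. Let $A_w$ and $A'_w$ be the sets of points and of lines of the rows, and let $B_w$ and $B'_w$ be those of the columns. Take also a set $U_w$ of $M$ new vertices. We obtain $G$ by adding the following independent perfect matchings, whose edges we again call links:
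\begin{itemize}
\item a random crossbar between $A'_w$ and $B'_{w'}$, if $w\sim_1w'$;
\item a uniformly random matching between $B_w$ and $U_{w'}$, if $w\sim_2w'$;
\item a uniformly random matching between $U_w$ and $U_{w'}$, if $w$ and $w'$ differ only in their coordinates in $V(\Gamma)$, and these are adjacent in $\Gamma$;
\item a uniformly random matching between $U_w$ and $A_{w'}$, if $w\sim_3w'$.
\end{itemize}
Then $\Delta(G)\le d$.

Let $Q=\bigcup_wA_w$, and take $u\in A_w$ and $v\in Q$. Starting at $v$ and using the last three kinds of matching in reverse order, we reach in at most $k+2$ steps a point of $B_{w'}$ for some $w'\sim_1w$. The column of this point is linked to the row of $u$, so $5+1+5$ further steps suffice to reach $u$. Hence $Q$ is a clique of $G^t$ in every outcome, and
\[
|Q|=|W|M\sim\left(\frac{10}{13}\right)^{10}\frac3{13}\,\beta^2(1-2\beta)^k\,d^t.
\]
For $\beta=3/13$ the coefficient exceeds $7/2^t$, because $(20/13)^{10}(6/13)^3>7$ and $7/13>1/2$. For $\beta=1/t$ it exceeds $1/(450t^2)$, because $(1-2/t)^k\ge e^{-2}$.

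It remains to find an outcome of girth at least $12$. Every cycle of length at most $11$ contains a link. For each potential such cycle, take the bad event that all its links are present. A link corresponds to one or two statements about the underlying uniform bijections, so a bad event has at most $22$ statements. Fix one of these bijections and an element of its domain or range. It suffices to show that the bad events with a statement at this element have total probability $O(1/d)$.

The links that involve this element are the pairs in a set $X\times Y$ with $|X||Y|=M$. Either $X$ is one vertex and $Y$ is the whole opposite side of the matching, or $X$ and $Y$ are the line sets of one row and one column. Let $\hat Y$ be the union of those components of the link-free graph that meet $Y$. Then $|\hat Y|\le2|Y|$ and $X\cap\hat Y=\emptyset$.

We count cycles of length $\ell$ as in Lemma~\ref{lem:count}, starting in $X$ and closing with a link from $Y$ to $X$. The first vertex has $|X|$ choices and the closing link contributes $O(1/M)$. The rest of the cycle enters $\hat Y$, so it contains a link, and its last link ends in $\hat Y$. That link contributes $O(|Y|/M)$. Each of the other $\ell-2$ edges contributes $O(d)$. For $\ell\le11$ the total is
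\[
O\!\left(\frac{|X||Y|\,d^{\ell-2}}{M^2}\right)=O\!\left(\frac{d^{9}}{M}\right)=O(1/d),
\]
and the local lemma applies.
\end{proof}

\section{Summary and conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:odd}]
Propositions~\ref{prop:three}, \ref{prop:four} and~\ref{prop:five} give $t$-clusters of girth at least $6$, $8$ and $8$ for $t=3$, $4$ and $5$. Propositions~\ref{prop:product} and~\ref{prop:eight} give $\sigma$-conduits for $\sigma\in\{6,8,10\}$. By Proposition~\ref{prop:close}, there are then $t$-clusters of girth at least $8$ for $t\ge6$, at least $10$ for $t\ge8$, and at least $12$ for $t\ge10$. Lemma~\ref{lem:glue} with $L=11$, together with the greedy upper bound, proves Theorem~\ref{thm:main}.

Lemma~\ref{lem:glue} with $L=3t$, applied to Proposition~\ref{prop:odd}, proves the first part of Theorem~\ref{thm:odd}. The second part follows from the first and the results of~\cite{KP18} quoted in Section~\ref{sec:intro}.
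\end{proof}

For $t\in\{3,5\}$, the polarity graphs have diameter $t$ and no even cycle of length at most $2t$~\cite{Del85,LUW99}. With Theorem~\ref{thm:odd} and~\cite{KP18}, this determines the order of magnitude for every single excluded cycle at these two values of $t$.

If $g_3$ and $g_4$ exist, we now have $6\le g_3\le8$ and $8\le g_4\le10$. Further progress at $t=4$ would be hard, as the next observation shows. It uses the path counting of~\cite{KP16,KP18}.

\begin{proposition}\label{prop:barrier}
If $\chi^t_g(d)=\Omega(d^t)$, then there are graphs of girth at least $g$ with $O(d^t)$ vertices and $\Omega(d^{t+1})$ edges.
\end{proposition}

\begin{proof}
Let $G$ attain $\chi^t_g(d)$. Alon, Krivelevich and Sudakov~\cite{AKS99} proved that a graph of maximum degree at most $\Delta$, whose neighbourhoods each span at most $\Delta^2/f$ edges, has chromatic number $O(\Delta/\log f)$. So some neighbourhood $X$ in $G^t$ spans $\Omega(d^{2t})$ edges, where $|X|\le d^t$. Paths shorter than $t$ account for $O(d^{2t-1})$ of these edges. Hence, for some constant $\varepsilon>0$, there are at least $\varepsilon d^{2t}$ paths $x_0\cdots x_t$ in $G$ with both ends in $X$.

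Let $Y$ be the set of vertices with at least $\varepsilon d/2$ neighbours in $X$, so that $|Y|\le2d^t/\varepsilon$. At most $\varepsilon d^{2t}/2$ of the paths have $x_{t-1}\notin Y$. Each directed edge is the last edge of at most $d^{t-1}$ paths. Therefore $G[X\cup Y]$ has at least $\varepsilon d^{t+1}/4$ edges.
\end{proof}

In particular, $\chi^4_9(d)=\Omega(d^4)$ would give $n$-vertex graphs of girth at least $9$ with $\Omega(n^{5/4})$ edges. This is a long-standing open case of the girth conjecture of Erd\H{o}s.

For large $t$, the gap between $12$ and $2t+2$ remains. By Proposition~\ref{prop:close}, a single $\sigma$-conduit gives $\chi^t_{\sigma+2}(d)=\Theta(d^t)$ for all $t\ge\sigma$. Thus conduits for arbitrarily large $\sigma$ would show that $g_t$, if it exists, tends to infinity. Proposition~\ref{prop:product} cannot supply them, since no generalised $n$-gon of order $(q,q)$ with $q>1$ exists for $n>6$~\cite{FH64}. We do not know whether there is a $12$-conduit.

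\end{document}
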